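\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fB}{\mathfrak B}

\begin{document}

\title{A Barrier Proof of Higher-Order Regularity\\ in the Inverse First-Passage Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a one-dimensional diffusion and a survival probability $p$ be given. The inverse
first-passage problem asks for a curve $x=b(t)$ whose first crossing time has survival
probability $p$. Chen, Chadam and Saunders proved that, when $p$ has negative slope,
$b$ solves the associated free boundary problem classically and is only half a derivative
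less smooth than $p$. We give a short proof of their theorem. The survival density is
itself a barrier at the free boundary, so the maximum principle, applied to a difference
quotient, yields the free boundary condition in the classical sense. The ordinary
hodograph transformation and linear parabolic estimates do the rest. The proof covers
every exponent in their theorem, as well as the initial time. It also shows that
regularity at positive times needs no assumption on the initial law or on $\ddot p$.
\end{abstract}

\section{Introduction}

\subsection{The Direct and Inverse First-Passage Problems}

Let $\fB$ be a standard Brownian motion and let $\fX$ solve
\[
d\fX_t=\mu(\fX_t,t)\,dt+\sigma(\fX_t,t)\,d\fB_t ,
\]
with $\fX_0$ independent of $\fB$. The coefficients satisfy the standing assumptions of
\cite{CCCS2}, on which \cite{CCS} builds: they are smooth and bounded, with bounded
derivatives, and $\inf\sigma>0$. For a boundary $b:(0,\infty)\to[-\infty,\infty)$, put
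\[
\tau:=\inf\{t>0\;|\;\fX_t<b(t)\}.
\]
The direct problem is to compute $p(t)=\PP(\tau\geqslant t)$ from $b$. The inverse
problem is to recover $b$ from a prescribed $p$ in the class
\[
P_0:=\{p\in C([0,\infty))\;|\;p(0)=1,\ p>0,\ p\text{ is non-increasing}\}.
\]

The inverse problem goes back to a question of Shiryaev; see \cite{ZS}. Anulova
\cite{An} solved a two-sided version, and Avellaneda and Zhu \cite{AZ}, motivated by
credit risk, recast the one-sided version as a free boundary problem. Existence and
uniqueness were established in \cite{CCCS1,CCCS2} through a variational inequality.
Ekstr\"om and Janson \cite{EJ} later connected the problem with optimal stopping.
Higher-order regularity of $b$ is due to Chen, Chadam and Saunders \cite{CCS}; their
theorem has since been applied to a free boundary problem of FKPP type in \cite{BPT}.
The aim of this paper is to prove that theorem by a simpler route.

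\subsection{Two Free Boundary Problems}

Write
\[
\cL\phi:=\phi_t-\tfrac12(\sigma^2\phi_x)_x+\mu\phi_x,\qquad
\cL_1\phi:=\phi_t-\tfrac12(\sigma^2\phi)_{xx}+(\mu\phi)_x ,
\]
and $Q_b:=\{(x,t)\;|\;t>0,\ x>b(t)\}$. The survival distribution, the survival density
and the distribution without killing are
\[
w(x,t):=\PP(\tau\geqslant t,\ \fX_t>x),\qquad u:=-w_x,\qquad w_0(x,t):=\PP(\fX_t>x).
\]
We denote the law of $\fX_0$ by $u_0$, and use the same letter for its density where it
has one. Formally, $(b,w)$ solves
\begin{equation}\label{Pw}
\cL w=0\ \text{ in }Q_b,\qquad w=p,\ w_x=0\ \text{ for }x\leqslant b(t),\qquad
w(\cdot,0)=w_0(\cdot,0),
\end{equation}
and $(b,u)$ solves
\begin{equation}\label{Pu}
\begin{gathered}
\cL_1u=0\ \text{ in }Q_b,\qquad u=0\ \text{ for }x\leqslant b(t),\qquad u(\cdot,0)=u_0,\\
\sigma^2u_x\big|_{x=b(t)+}=-2\dot p(t)\quad\text{for }t>0 .
\end{gathered}
\end{equation}
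Following \cite{CCS}, a solution of \eqref{Pw} is \emph{classical} if $w-w_0$ is
continuous on $\R\times[0,\infty)$, $w_x$ is continuous for $t>0$, and $w_t,w_{xx}$ are
continuous in $Q_b$. A solution of \eqref{Pu} is \emph{classical} if $u+w_{0x}$ is
continuous on $\R\times[0,\infty)$, $u_t,u_{xx}$ are continuous in $Q_b$, and the last
condition holds at every $t>0$.

\subsection{The Weak Solution}

The only result on the inverse problem that we quote is its well-posedness; see
\cite{CCCS1} and \cite[Theorem 1 and Sections 4--5]{CCCS2}.

\begin{proposition}[Well-Posedness]\label{wp}
For each $p\in P_0$ there is exactly one upper semicontinuous $b$ with
$\PP(\tau\geqslant t)=p(t)$ for all $t$. Its survival distribution $w$ is the unique
viscosity solution of $\max\{\cL w,\,w-p\}=0$ with initial value $w_0(\cdot,0)$. In
particular, $w$ is continuous for $t>0$, $\cL w=0$ in $\{w<p\}$, and
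$b(t)=\inf\{x\;|\;w(x,t)<p(t)\}$.
\end{proposition}

We call $(b,w,u)$ the solution of the inverse problem.

\subsection{The Main Result}

H\"older classes on non-compact intervals are understood locally.

\begin{theorem}[Regularity of the Boundary]\label{main}
Let $p\in P_0\cap C^1([0,\infty))$ satisfy $\dot p<0$ on $[0,\infty)$, and let $(b,w,u)$
be the solution of the inverse problem.
\begin{enumerate}
\item The pairs $(b,w)$ and $(b,u)$ are classical solutions of \eqref{Pw} and
\eqref{Pu}, and $b\in C^{1/2}((0,\infty))$.
\item Let $\alpha>\frac12$ be a non-integer and $(t_1,t_2)\subset(0,\infty)$. If
$p\in C^{\alpha+1/2}((t_1,t_2))$, then $b\in C^\alpha((t_1,t_2))$.
\item Let $\alpha\geqslant\frac12$ be a non-integer. Suppose that
$p\in C^{\alpha+1/2}([0,\infty))$, that $u_0=0$ on $(-\infty,0]$, that
$u_0\in C^{2\alpha}([0,\delta])$ for some $\delta>0$, and that $(u_0,p)$ satisfies the
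compatibility conditions up to order $\lfloor\alpha+\frac12\rfloor$. Then $b(0+)=0$ and
$b\in C^\alpha([0,\infty))$.
\end{enumerate}
\end{theorem}

This is Theorem 1 of \cite{CCS} with one hypothesis removed. There it is also assumed
either that $u_0$ vanishes on $(-\infty,0]$ and is $C^1$ with positive slope at $0+$, or
that $\ddot p$ is integrable near $0$.

\begin{remark}\label{compat}
The first compatibility condition is $\sigma^2(0,0)\,u_0'(0+)=-2\dot p(0)$. The higher
ones arise by differentiating the last equation of \eqref{Pu} at $t=0$ and eliminating
the time derivatives of $u$ and $b$ \cite[Remark 1.2]{CCS}. Power series express this
concisely. Let $\hat u(x,t)$ be the formal solution of $\cL_1\hat u=0$ whose initial
value is the Taylor polynomial of $u_0$ at $0+$ of degree $\lfloor2\alpha\rfloor$. Let
$\hat b(t)$ be the formal root of $\hat u(\hat b(t),t)=0$ with $\hat b(0)=0$. The
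conditions up to order $k$ say that $(\sigma^2\hat u_x)(\hat b(t),t)$ and $-2\dot p(t)$
have the same Taylor coefficients up to $t^{k-1}$. They involve the derivatives of $u_0$
up to order $2k-1$.
\end{remark}

Once $u_x$ is known to be continuous and positive up to the free boundary, one can pass
to the inverse of $x\mapsto u(x,t)$ and bootstrap. This is the classical hodograph method
\cite{KN}, recalled in \cite[Section 4]{CCS}. The difficulty is that nothing of the kind
is known at the outset. The proof in \cite{CCS} gets around it by means of energy
estimates for a penalized problem, a weak form of the free boundary condition, an
extension of Hopf's lemma, a rescaling of $u$, an analysis of level curves based on
Sard's theorem, and a two-sided comparison with a family of auxiliary quasilinear
problems.

We replace all of these by one estimate: for every $\eta>0$ there is locally a constant
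$\Lambda$ such that
\begin{equation}\label{intro}
\big|\tfrac12\sigma^2u_x+\dot p\,\big|\leqslant\eta+\Lambda u\quad\text{in }Q_b .
\end{equation}
It rests on two observations. First, because $w\leqslant p$ with equality off $Q_b$,
difference quotients of $w$ satisfy one-sided boundary conditions however rough $b$ may
be. Second, $u$ is positive in $Q_b$ and vanishes outside, so it can serve as a barrier.

The devices used to exploit these observations are not new. Comparison with a paraboloid
(Lemma \ref{basic}) and the combination $\Lambda V_x-V$, where $V=p-w$ (Lemma
\ref{barrier}), come from Caffarelli's work on the obstacle problem \cite{Ca77,Ca98}.
Turning a positive solution that vanishes on the boundary into a true barrier is the idea
of Bouligand's lemma in potential theory. Comparing a solution with its rescalings in
order to control the time derivative is familiar from B\'enilan and Crandall \cite{BC}.
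Closest in spirit to \eqref{intro} are two papers on optimal stopping. De Angelis and
Stabile \cite{DS} bound the ratio of the time and space derivatives of the value
function, and De Angelis and Peskir \cite{DP} deduce the continuity of these derivatives
from probabilistic regularity of the boundary. For an approach to the time derivative by
blow-up, see \cite{BDM}. We use no theorem from these papers.

\begin{remark}\label{lamperti}
As in \cite{CCS}, the change of variable $y=\int_0^x\sqrt2\,\sigma(\xi,t)^{-1}d\xi$ turns
$\sigma$ into $\sqrt2$ and $\mu$ into another smooth drift. It is a smooth diffeomorphism
fixing $x=0$, it preserves $p$ and the values of $w$, and it multiplies $u$ by
$\sigma/\sqrt2$. Hence it preserves the regularity hypotheses, the compatibility
conditions and the conclusions of Theorem \ref{main}. From Section \ref{sFB} on we take
$\sigma\equiv\sqrt2$. All arguments there take place on compact sets, so the new drift
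need not be bounded.
\end{remark}

Section \ref{sB} records elementary properties of the solution, and Section \ref{sFB}
proves \eqref{intro}. Section \ref{sH} introduces the hodograph transformation and treats
the exponents $\alpha<1$. Section \ref{sP} completes the proof of Theorem \ref{main}.

\section{Elementary Properties of the Solution}\label{sB}

From now on $p$ is as in Theorem \ref{main}, and
\[
f:=-\dot p>0,\qquad V:=p-w=\PP(\tau\geqslant t,\ \fX_t\leqslant x).
\]
The parabolic boundary of a rectangle $R$ is written $\partial_pR$, and
$H^l=C^{l,l/2}$ is the parabolic H\"older space of \cite{LSU}. We use two standard facts
about $\cL$ \cite[Chapters III and IV]{LSU}.
\begin{itemize}
\item[(A)] If $\phi$ and the distribution $\cL\phi$ are locally bounded, then
$\phi\in W^{2,1}_{\nu,\rm loc}$ for all $\nu<\infty$, so that $\phi$ and $\phi_x$ are
locally H\"older continuous. Where $\cL\phi=0$, $\phi$ is smooth.
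\item[(B)] (Maximum principle.) Let $Z\in C(R)$ and $Z\geqslant0$ on $\partial_pR$. If,
in the set $\{Z<0\}$, $Z$ is locally of class $W^{2,1}_2$ and $\cL Z\geqslant0$ a.e.,
then $Z\geqslant0$ in $R$.
\end{itemize}

\begin{lemma}\label{basic}
\begin{enumerate}
\item We have $-f\leqslant\cL w\leqslant0$ in $\R\times(0,\infty)$. There $w$ belongs to
$W^{2,1}_{\nu,\rm loc}$ and $u$ is continuous. The functions $w-w_0$ and $u+w_{0x}$ extend
continuously by zero to $t=0$.
\item In $Q_b$, $w$ is smooth, $\cL w=\cL_1u=0$, and $V,u>0$. Off $Q_b$, $V=u=0$ for
$t>0$.
\item The function $b$ is bounded on compact subintervals of $(0,\infty)$. If
$\fX_0\geqslant0$ a.s., it is bounded on every $(0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $0\leqslant\varphi\in C_c^\infty(\R\times(0,\infty))$ and
$\psi(x,t):=\int_{-\infty}^x\varphi(y,t)\,dy$. It\^o's formula and an integration by
parts in $x$ give
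\[
\EE[\psi(\fX_\tau,\tau);\tau<\infty]
=\iint w\,\big(\psi_t+\tfrac12\sigma^2\psi_{xx}+\mu\psi_x\big)_x\,dx\,dt
=-\langle\cL w,\varphi\rangle .
\]
The left side lies between $0$ and $\EE[\psi(\infty,\tau);\tau<\infty]=\iint\varphi f$.
Hence $-f\leqslant\cL w\leqslant0$. Similarly $\cL w_0=0$. Since
$0\leqslant w_0-w\leqslant1-p(t)$, extending $w-w_0$ by zero to $t\leqslant0$ leaves
$\cL(w-w_0)$ locally bounded. Now apply (A).

2. As $w$ is non-increasing in $x$, we have $u\geqslant0$, and $Q_b=\{V>0\}$ by
Proposition \ref{wp}. Thus $\cL w=0$ in $Q_b$, and differentiation gives $\cL_1u=0$. Off
$Q_b$ the function $V$ attains its minimum $0$, so $u=V_x=0$. If $u$ vanished at a point
$(x,t)\in Q_b$, the strong maximum principle would give $u(\cdot,t)\equiv0$. This is
impossible, because $w(\cdot,t)$ decreases from $p(t)>0$ to $0$.

3. Uniformly for $t\leqslant T$, we have $w\leqslant\PP(\fX_t>x)\to0$ as $x\to\infty$ and
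$V\leqslant\PP(\fX_t\leqslant x)\to0$ as $x\to-\infty$. The first limit bounds $b$ above.
Let $0<r<1$ and let $(x_0,t_0)\in Q_b$ with $r^2<t_0\leqslant T$. For a small $c>0$
independent of $(x_0,t_0)$, the function $\pi:=c\,[(x-x_0)^2+t_0-t]$ satisfies
$\cL\pi>-f$ in $R:=[x_0-r,x_0+r]\times[t_0-r^2,t_0]$. The maximum of $V-\pi$ over $R$ is
positive, so it is attained in $Q_b$, where $\cL(V-\pi)<0$. It is therefore attained on
$\partial_pR$, and so $\max_RV\geqslant cr^2$. The second limit now bounds $x_0$ below.
If $\fX_0\geqslant0$ and $x_0<-r$, the same argument works for all $t_0\in(0,T]$ with $R$
cut off at $t=0$, where $V$ vanishes.
\end{proof}

\section{The Free Boundary Condition}\label{sFB}

Recall that now $\cL=\partial_t-\partial_x^2+\mu\partial_x$. In $Q_b$,
\begin{equation}\label{eqs}
\cL V=-f,\qquad \cL u=-\mu_xu,\qquad w_t=\mu u-u_x .
\end{equation}

\subsection{The Survival Density as a Barrier}

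\begin{lemma}\label{barrier}
Let $R=[x_1,x_2]\times[t_1,t_2]$, $t_1\geqslant0$, be a rectangle on which $V$ and $u$
are continuous and $u>0$ wherever $V>0$. Given $g\in C([t_1,t_2])$ and $\eta,C_0>0$,
there is a constant $\Lambda$ with the following property. Let $t_1\leqslant s<t_2$ and
$R':=R\cap\{t\geqslant s\}$. If $D\in C(R')$ is locally of class $W^{2,1}_2$ inside $R'$
and
\[
\cL D\geqslant-C_0\ \text{ in }R'\cap Q_b,\qquad
D\geqslant g-\eta-C_0u\ \text{ on }\partial_pR'\cup(R'\setminus Q_b),
\]
then $D\geqslant g-4\eta-\Lambda u$ in $R'$.
\end{lemma}

\begin{proof}
Choose a smooth $\tilde g(t)$ with $|g-\tilde g|\leqslant\eta$, and then $A$ with
$Af\geqslant C_0+|\tilde g'|$ on $[t_1,t_2]$. On the compact set
$R\cap\{AV\geqslant\eta\}$ the function $u$ has a positive lower bound. Hence, for some
$\Lambda_1$,
\[
AV+C_0u\leqslant\eta+\Lambda_1u\quad\text{on }R .
\]
With $K:=\max_R|\mu_x|$, set
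\[
Z:=D-\tilde g+3\eta+\Lambda_1e^{Kt}u-AV .
\]
Then $Z\geqslant0$ on $\partial_pR'\cup(R'\setminus Q_b)$. By \eqref{eqs},
$\cL Z\geqslant-C_0-|\tilde g'|+Af\geqslant0$ in $R'\cap Q_b$. So $Z\geqslant0$ in $R'$ by
(B), and we may take $\Lambda=\Lambda_1e^{Kt_2}$.
\end{proof}

\subsection{Positive Times}

\begin{proposition}\label{key}
Let $R\subset\R\times(0,\infty)$ be a compact rectangle. For every $\eta>0$ there is a
constant $\Lambda$ such that
\begin{equation}\label{est}
|u_x-f|\leqslant\eta+\Lambda u\quad\text{in }R\cap Q_b .
\end{equation}
\end{proposition}

\begin{proof}
Since we may enlarge $R$, it suffices to take $R=[-M,M]\times[t_1,t_2]$, with $t_1>0$ and
$|b|<M$ on $[t_1,t_2]$, and to prove the bound for $(t-t_1)|u_x-f|$. For small
$h\neq0$, with sign $\pm$, put
\begin{gather*}
t^h:=t_1+e^{2h}(t-t_1),\qquad \phi^h(x,t):=\phi(e^hx,t^h),\\
D_h:=\frac{w-w^h}{|h|},\qquad g:=\pm2(t-t_1)f .
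\end{gather*}
Below, $o(1)$ is uniform as $h\to0$. Since $\cL w\leqslant0$ and $w_x$ is locally
bounded,
\[
\cL(w^h)=e^{2h}(\cL w)^h+(e^h\mu-e^{2h}\mu^h)(w_x)^h\leqslant C|h| .
\]
Thus $\cL D_h\geqslant-C$ in $R\cap Q_b$. The boundary inequality of Lemma
\ref{barrier} is checked on three sets.
\begin{itemize}
\item Off $Q_b$, and in particular on $x=-M$, we have $w=p(t)$ and
$w^h\leqslant p(t^h)$. So $D_h\geqslant[p(t)-p(t^h)]/|h|=g+o(1)$.
\item On $t=t_1$ we have $t^h=t_1$ and $g=0$, and $D_h=\pm xu+o(1)$ because $u$ is
continuous.
\item Near $x=M$ the function $w$ is smooth, so $D_h$ is bounded there, while $u$ has a
positive lower bound.
\end{itemize}
Therefore $D_h\geqslant g-4\eta-\Lambda u$ in $R$ for all small $h$, with $\Lambda$
independent of $h$. In $Q_b$ we have $D_h\to\mp[2(t-t_1)w_t-xu]$ as $h\to0\pm$. The two
signs together give
\[
2(t-t_1)\,|w_t+f|\leqslant4\eta+(\Lambda+M)u .
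\]
As $w_t=\mu u-u_x$ and $\eta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The Initial Time}

This subsection is needed only for part 3 of Theorem \ref{main}. We use translations in
time instead of dilations.

\begin{proposition}\label{key0}
Suppose that $u_0=0$ on $(-\infty,0]$, $u_0\in C^1([0,\delta])$ and $u_0'(0+)=f(0)$.
There is a rectangle $R=[-M,x_0]\times[0,t_0]$, with $M,x_0,t_0>0$, on which $u$ is
continuous, vanishes for $x=-M$ and is positive for $x=x_0$, and for which the conclusion
of Proposition \ref{key} holds. Moreover, $u_x$ is continuous up to $t=0$ for
$0<x\leqslant x_0$.
\end{proposition}

\begin{proof}
Let $V_0(x):=\int_{-\infty}^xu_0$. For $x<\delta$, the function $V-V_0$ vanishes at $t=0$
and $\cL(V-V_0)$ is locally bounded. As in Lemma \ref{basic}, $V$ and $u$ are H\"older
continuous up to $t=0$ there. Fix $x_0<\delta$ with $u_0'>0$ on $[0,x_0]$, so that
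$V_0\leqslant x_0u_0$ for $x\leqslant x_0$. Near $(0,x_0]\times\{0\}$ we have $V>0$, so $w$
solves $w_t-w_{xx}=\mu u$ with a H\"older continuous right side and $C^2$ initial values.
Hence $w_t$ and $u_x$ are continuous up to $t=0$ there. Fix $t_0$ such that $V>0$ on
$\{x_0\}\times[0,t_0]$, and $M$ such that $b>-M$ on $(0,t_0]$.

Given $\eta>0$, we claim that for some $\Lambda_0$ and all small $t$,
\begin{equation}\label{bottom}
|V(x,t)-V_0(x)|\leqslant t\,(\eta+\Lambda_0V_0(x)),\qquad -M\leqslant x\leqslant x_0 .
\end{equation}
Take $\Lambda_0$ so large that \eqref{bottom} holds at $x=x_0$ and that
\[
|u_0'-\mu(\cdot,0)u_0-f(0)|\leqslant\tfrac12\eta+\Lambda_0V_0\quad\text{on }(0,x_0].
\]
The functions $W_\pm:=\pm(V-V_0)-t(\eta+\Lambda_0V_0)$ are non-positive on the parabolic
boundary, and $\cL V_0=-(u_0'-\mu u_0)\mathbf 1_{\{x>0\}}$. Where $W_+>0$ we have $V>0$,
hence $\cL V=-f$. Where $W_->0$ we have $x>0$, and $\cL V\geqslant-f$ holds everywhere. In
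both cases $\cL W_\pm\leqslant-\frac12\eta+o(1)$ as $t\to0$. So (B) gives \eqref{bottom}.

Now let $h\ne0$ be small, with sign $\pm$, and put
\[
D_h:=\frac{w(x,t)-w(x,t+h)}{|h|}\quad\text{on }R':=R\cap\{t\geqslant-h\},\qquad g:=\pm f .
\]
Exactly as before, $\cL D_h\geqslant-C$ in $Q_b$, $D_h\geqslant g+o(1)$ off $Q_b$ for
$t>0$, and $D_h$ is bounded on $x=x_0$. On the bottom of $R'$, \eqref{bottom} gives
\[
D_h=\pm f(0)\pm\frac{V(x,|h|)-V_0(x)}{|h|}+o(1)\geqslant g-\eta-\Lambda_0x_0u+o(1).
\]
Apply Lemma \ref{barrier} with $2\eta$ in place of $\eta$ and let $h\to0\pm$. This yields
$|w_t+f|\leqslant8\eta+\Lambda u$ in $R\cap Q_b$, and hence \eqref{est}.
\end{proof}

\section{The Hodograph Transformation}\label{sH}

We treat two cases together. In the \emph{interior case}, $I$ is a compact subinterval of
$(0,\infty)$ and $R=[-M,M]\times I$, with $|b|<M$ on $I$. In the \emph{initial case}, the
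hypotheses of Proposition \ref{key0} hold, $R$ is the rectangle given there, $I=[0,t_0]$,
and we set $b(0):=0$. To \emph{shrink} will mean to decrease the number $z_0$ defined
below, and to replace $I$ by a compact subinterval of its interior (interior case) or by
a shorter interval $[0,t_0']$ (initial case).

Take $\eta=\frac12\min_If$ in \eqref{est}. We obtain $z_0>0$, less than the minimum of $u$
on the right side of $R$, such that
\[
0<c\leqslant u_x\leqslant C\quad\text{at all points of $R$ where }0<u\leqslant z_0 .
\]
So for $t\in I$ and $0<z\leqslant z_0$, the equation $u(x,t)=z$ has exactly one root
$x=X(z,t)$ in $R$. By uniqueness and compactness, $X$ is continuous. Since $X_z=1/u_x$ is
bounded, $X(z,t)\to b(t)$ uniformly as $z\searrow0$, and \eqref{est} shows that
$X_z\to1/f$ uniformly. Thus $X$ and $X_z$ are continuous on $S:=[0,z_0]\times I$, with
\begin{equation}\label{bc}
X(0,t)=b(t),\qquad X_z(0,t)=1/f(t).
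\end{equation}
In particular, $b$ is continuous on $I$. For $z,t>0$ the function $X$ is smooth, and
$\cL_1u=0$ becomes
\begin{equation}\label{hod}
X_t=\Big(z\mu(X,t)-\frac1{X_z}\Big)_z=aX_{zz}+F,
\end{equation}
where $a:=X_z^{-2}$ and $F:=\mu(X,t)+z\mu_x(X,t)X_z$.

\begin{lemma}\label{time}
The bound $|X(z,t)-X(z,s)|\leqslant C|t-s|^{(1+\gamma)/2}$ holds on $S$ for $\gamma=0$. It
holds for $\gamma\in(0,1)$ if $X_z\in H^\gamma(S)$.
\end{lemma}

\begin{proof}
We may assume that $r:=|t-s|^{1/2}\leqslant z_0$. Let $J\subset[0,z_0]$ be an interval of
length $r$ containing $z$, and let $E:=X(\cdot,t)-X(\cdot,s)$. Integrating the divergence
form of \eqref{hod} over $J$ and between the times $s$ and $t$ gives
$|\int_JE|\leqslant Cr^{2+\gamma}$. Also $|E'|\leqslant Cr^\gamma$. Hence
$|E(z)|\leqslant Cr^{1+\gamma}$.
\end{proof}

\begin{lemma}\label{holder}
Let $\gamma\in(0,1)$ and $f\in C^{\gamma/2}(I)$. In the initial case, assume also that
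$u_0\in C^{1+\gamma}([0,\delta])$. Then $X\in H^{1+\gamma}(S)$ after shrinking.
\end{lemma}

\begin{proof}
Let $\Sigma:=\{(X(z,t),t)\;|\;(z,t)\in S\}$ and $q:=u_x$. Then $q$ is continuous on
$\Sigma$, equals $f$ on the free boundary, and satisfies $c\leqslant q\leqslant C$.
Inside $\Sigma$, $\cL q=-2\mu_xq-\mu_{xx}u$ is bounded. Fix $s\in I$, in the interior case
at a definite distance from $\min I$. For $t\leqslant s$, put $\rho:=u^2+s-t$. If $z_0$ is
small, then
\begin{gather*}
\cL(u^\gamma)=\gamma u^{\gamma-2}\big[(1-\gamma)q^2-\mu_xu^2\big]\geqslant cu^{\gamma-2},\\
|\cL(\rho^{\gamma/2})|\leqslant C\rho^{\gamma/2-1}\leqslant Cu^{\gamma-2}.
\end{gather*}
So $B:=Au^\gamma+\rho^{\gamma/2}$ satisfies $\cL B\geqslant1$ for large $A$.

On the parabolic boundary of $\Sigma\cap\{t\leqslant s\}$ we have
$|q-f(s)|\leqslant CB$. On the free boundary, and on $t=0$, this follows from the
H\"older continuity of $f$ and $u_0'$ and from $u_0'(0+)=f(0)$. On the remaining part,
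$B$ has a positive lower bound. The maximum principle extends the inequality to the
interior, and at $t=s$ it gives
\begin{equation}\label{bdry}
|q(x,s)-f(s)|\leqslant Cu^\gamma\leqslant Cd^\gamma,\qquad d:=x-b(s).
\end{equation}

Shrink, and let $(x,s)\in\Sigma$ with $d>0$. By Lemma \ref{time}, $b\in C^{1/2}$. So for a
small fixed $\kappa$, the parabolic cylinder of radius $\kappa d$ about $(x,s)$, cut off
at $t=0$, lies in the region where \eqref{bdry} holds. On this cylinder
$|q-f(s)|\leqslant Cd^\gamma$ and $|\cL q|\leqslant C$. If it meets $t=0$, then
$q=u_0'\in C^\gamma$ there. The rescaled local H\"older estimate for $\cL$ therefore
bounds the $H^\gamma$ seminorm of $q$ on the cylinder of half the radius, independently of
$d$. If neither of two points lies in the half-cylinder of the other, their parabolic
distance is at least a fixed multiple of both values of $d$, and \eqref{bdry} suffices to
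compare them. Hence $q\in H^\gamma(\Sigma)$.

Finally, $X$ is Lipschitz for the parabolic distance by Lemma \ref{time}. So
$X_z=1/q(X,t)\in H^\gamma(S)$, and Lemma \ref{time} applies again.
\end{proof}

\section{Proof of the Theorem}\label{sP}

\subsection{Classical Solutions}

Lemma \ref{basic} contains everything required of classical solutions except the last
condition in \eqref{Pu}, and that condition follows from \eqref{est}. Lemma \ref{time}
and \eqref{bc} give $b\in C^{1/2}(I)$ in both the interior and the initial case. This
proves part 1, and also part 3 for $\alpha=\frac12$.

For the rest, let $\alpha>\frac12$ and $f\in C^{\alpha-1/2}(I)$. In the initial case,
assume the hypotheses of part 3. It suffices to show that $b\in C^\alpha(I)$ after
shrinking finitely many times, each time by an arbitrarily small amount in $t$.

\subsection{The Linear Problem}

Write $I=[t_1,t_2]$. Call a function of class $C^l$ or $H^l$ \emph{flat} at a point if it
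vanishes there together with all the derivatives that its class provides. We use Schauder
theory for the problem
\begin{equation}\label{lin}
\begin{gathered}
Y_t-aY_{zz}=G\ \text{ in }S,\qquad Y(\cdot,t_1)=Y_0,\\
Y_z(0,\cdot)=g,\qquad Y_z(z_0,\cdot)=0,
\end{gathered}
\end{equation}
in the following form \cite[Theorem IV.5.3]{LSU}.
\begin{itemize}
\item[(C)] Let $l>2$ be a non-integer, and let $a\in H^{l-2}(S)$ be positive. Suppose that
$G\in H^{l-2}$, $Y_0\in C^l$ and $g\in C^{(l-1)/2}$ are flat at the two lower corners of
$S$, so that the linear compatibility conditions hold. Then \eqref{lin} has a solution in
$H^l(S)$, whose norm is at most a constant times the sum of the norms of the data.
\end{itemize}
By the equation, this solution is flat at the lower corners. By the maximum principle, it
is the only solution that is classical inside $S$ and has $Y,Y_z\in C(S)$.

\subsection{The Bootstrap}

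In the interior case, let $\hat X:=0$. In the initial case, let $\hat X$ be a smooth
function whose Taylor series at the origin is the formal inverse, with respect to $x$, of
the series $\hat u$ of Remark \ref{compat}. Then $\hat X$ satisfies \eqref{hod} to
infinite order at the origin, and $(X-\hat X)(\cdot,0)\in C^{2\alpha}$ is flat at $0$. The
compatibility conditions say precisely that $1/f-\hat X_z(0,\cdot)\in C^{\alpha-1/2}$ is
flat at $0$. For non-integer $l>1$, consider the statement
\[
(\mathrm H_l)\qquad X-\hat X\in H^l(S),\ \text{ and it is flat at the origin in the initial case.}
\]
Let $\gamma$ be the fractional part of $2\alpha$ if this is not zero, and let
$\gamma=\frac12$ otherwise. Lemma \ref{holder} gives $(\mathrm H_{1+\gamma})$.

Assume $(\mathrm H_l)$ for some $l<2\alpha$, so that $a,F\in H^{l-1}$. Take a smooth
cutoff $\zeta=\zeta_1(z)\zeta_2(t)$ with $\zeta_1=1$ near $0$ and $\zeta_1=0$ near $z_0$.
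In the initial case let $\zeta_2\equiv1$. In the interior case let $\zeta_2$ vanish near
$t_1$ and equal $1$ outside a small neighbourhood of $t_1$. By \eqref{bc} and \eqref{hod},
$Y:=\zeta(X-\hat X)$ solves \eqref{lin} with
\begin{gather*}
G=\zeta\,(F+a\hat X_{zz}-\hat X_t)+(\zeta_t-a\zeta_{zz})(X-\hat X)
  -2a\zeta_z(X-\hat X)_z\in H^{l-1},\\
g=\zeta_2\,\big(1/f-\hat X_z(0,\cdot)\big)\in C^{\alpha-1/2},\qquad
Y_0=Y(\cdot,t_1)\in C^{2\alpha}.
\end{gather*}
These data are flat at the lower corners. This is clear except for $G$ at the origin in
the initial case. Near the origin $G=F+a\hat X_{zz}-\hat X_t$. By $(\mathrm H_l)$,
replacing $X$ by $\hat X$ in $a$ and $F$ changes this expression by a flat element of
$H^{l-1}$, and the result vanishes to infinite order.

If $l+1\leqslant2\alpha$, then (C) and uniqueness give $(\mathrm H_{l+1})$ after
shrinking. When $2\alpha$ is not an integer, we arrive in this way at
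$(\mathrm H_{2\alpha})$, and so $b=X(0,\cdot)\in C^\alpha(I)$.

\subsection{Half-Integer Exponents}

The remaining case is $\alpha=m+\frac12$, with $m\geqslant1$ an integer. Here the
bootstrap stops at $l=2\alpha-\frac12$, and we finish by the usual splitting argument of
real interpolation. Form $Y$ as above. Then $a,G\in H^{2\alpha-3/2}$, $g\in C^m$ and
$Y_0\in C^{2m+1}$.

Being flat, $g$ and $Y_0$ stay in these classes when extended by zero to the left. For
small $r>0$, let $g_r$ and $Y_{0,r}$ be their convolutions with mollifiers supported in
$[r^2/2,r^2]$ and $[r/2,r]$, respectively. These vanish near the corners, and
\begin{align*}
\|g_r\|_{C^{m+1/4}}+\|Y_{0,r}\|_{C^{2\alpha+1/2}}&\leqslant Cr^{-1/2},\\
\|g-g_r\|_{C^{m-1/4}}+\|Y_0-Y_{0,r}\|_{C^{2\alpha-1/2}}&\leqslant Cr^{1/2}.
\end{align*}
Apply (C) to the data $(G,Y_{0,r},g_r)$ and $(0,Y_0-Y_{0,r},g-g_r)$. By uniqueness,
$Y=Y^1+Y^2$ with
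\[
\|Y^1\|_{H^{2\alpha+1/2}}\leqslant Cr^{-1/2},\qquad
\|Y^2\|_{H^{2\alpha-1/2}}\leqslant Cr^{1/2}.
\]
Consequently,
\[
|\partial_t^mY(0,t)-\partial_t^mY(0,s)|\leqslant
Cr^{-1/2}|t-s|^{3/4}+Cr^{1/2}|t-s|^{1/4}.
\]
The choice $r=|t-s|^{1/2}$ shows that $Y(0,\cdot)\in C^{m+1/2}$. Hence $b\in C^\alpha(I)$
after shrinking.

The interior case proves part 2 of Theorem \ref{main}, and the two cases together prove
part 3. \qed

\section{Conclusion}

The regularity theorem of \cite{CCS} reduces to the estimate \eqref{intro}, which follows
from the maximum principle because the survival density is positive exactly above the
free boundary. With this estimate in hand, the hodograph transformation applies directly
to the weak solution, and only linear problems have to be solved. At positive times, the
argument places no condition on the initial law.

\end{document}
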